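\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Isometries between sets of unitaries]{Square roots and isometries between the sets of unitaries of unital JB$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\UU(M)$ and $\UU(N)$ be the sets of unitaries of two unital JB$^*$-algebras. Cueto-Avellaneda and Peralta described the surjective isometries $\Delta:\UU(M)\to\UU(N)$ on $e^{iM_{sa}}$, and deduced that $\Delta$ extends to a surjective real linear isometry when $M$ and $N$ are JBW$^*$-algebras. We give a short proof of these results, based on the preservation of square roots near the unit. No version of Stone's theorem and no representation on a Hilbert space is invoked. The argument is local and proves more: every isometry from a non-empty connected open subset of $\UU(M)$ onto an open subset of $\UU(N)$ extends uniquely to a surjective real linear isometry from $M$ onto $N$.
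\end{abstract}

\maketitle

\section{Introduction}

The Mazur--Ulam theorem \cite{MU} recovers the affine structure of a real normed space from its distance. P.~Mankiewicz \cite{Mank} showed that a small piece of the space is enough, since an isometry from a connected open set onto an open set is the restriction of an affine isometry. For sets without interior the matter is more delicate. The best known case is that of the unit sphere, Tingley's problem \cite{Ting}, of which a positive solution has recently been announced \cite{OAI}.\smallskip

In a unital C$^*$-algebra one can descend from the sphere to the unitary group. O.~Hatori and L.~Moln\'ar \cite{HM14} proved that a surjective isometry between two such groups agrees with a real linear isometry on the exponentials, and hence everywhere in the case of von Neumann algebras. Hatori \cite{Ha14} then treated whole connected components.\smallskip

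M.~Cueto-Avellaneda and A.M.~Peralta extended the Hatori--Moln\'ar theorem to unital JB$^*$-algebras and JBW$^*$-algebras in \cite[Theorems 3.4 and 3.9]{CP}. Their proof has three stages before the Mazur--Ulam theorem can be applied. First, the isometry is shown to preserve $U_v(u^*)$ for nearby $u$ and $v$. This combines an abstract theorem from \cite{HHMM} with an operator estimate from \cite{HM12}, imported through the Shirshov--Cohn theorem. Next, an induction on dyadic chains spreads that identity along one-parameter groups. Finally, a Jordan version of Stone's theorem, which depends on the theory of triple derivations, provides the generators of the image groups. The later study of connected components \cite{CEHMP} builds on that work and again uses this version of Stone's theorem.\smallskip

We replace the three stages by a single identity. Near the unit, a unital isometry can be written as $\Delta(e^{ih})=e^{if(h)}$ simply by taking logarithms, and one reflection argument gives
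$$f(h/2)=f(h)/2.$$
This already forces $f$ to be isometric, so $\Delta$ is the restriction of a real linear map near the unit. The same holds near any other unitary, because each unitary is the unit of an isotope. These linear maps must agree on overlaps, and connectedness finishes the proof.\smallskip

The outcome is a Mankiewicz theorem for sets of unitaries (Theorem \ref{t local}), which we have not found in the literature, even for C$^*$-algebras. The results of \cite{CP} follow in Corollaries \ref{c CP} and \ref{c invariants} and Theorem \ref{t JBW}. Our proofs use no result of \cite{CP}, \cite{CEHMP}, \cite{HHMM}, \cite{HM12} or \cite{HM14}. Apart from basic JB$^*$-theory, they need only the Mazur--Ulam theorem and the descriptions of \emph{linear} isometries recalled below, all of which are also used in \cite{CP}.\smallskip

The individual devices have precedents. The reflection argument is that of Vogt \cite{Vogt} and V\"ais\"al\"a \cite{Vai}, in the iterative form due to Nica \cite{Nica}. Local versions appear in \cite{Mank} and \cite[Lemma 2.1]{Ha09}, and its use on unitaries goes back to \cite{HHMM,HM12}. Rescaling at the unit to obtain an isometry between the self-adjoint parts is taken from \cite{HM14,CP}. On positive cones, preservation of geometric means plays the part of our square roots; see \cite{HM12} and the work of Lemmens, Roelands and Wortel \cite{LRW}. Hatori \cite{Ha26} has recently proved Mankiewicz theorems for such cones and for bounded symmetric domains by continuation along paths. In his setting a reflection has only one fixed point, which is never true of $\UU(M)$. Our contribution is to see that halving near the unit suffices, and to postpone the passage from local to global until the maps are linear, when it is immediate.

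\subsection{Definitions and background}

A \emph{JB$^*$-algebra} is a complex Jordan Banach algebra $M$ with an algebra involution such that $\|U_a(a^*)\|=\|a\|^3$ for all $a$, where $U_a(x)=2(a\circ x)\circ a-a^2\circ x$. It is a \emph{JBW$^*$-algebra} if it is a dual Banach space. All our algebras have a unit $\one\neq0$. The self-adjoint part $M_{sa}$ is a JB-algebra, and the triple product of $M$ is
$$\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.$$
An element $p$ is \emph{central} if $p\circ(x\circ y)=(p\circ x)\circ y$ for all $x,y$. An element $u$ is \emph{unitary} if $u\circ u^*=\one$ and $u^2\circ u^*=u$, or equivalently if $\{u,u,x\}=x$ for all $x$ \cite[Proposition 4.3]{BKU}. The set $\UU(M)$ of unitaries carries the norm distance. Open sets and neighbourhoods of unitaries are understood relative to $\UU(M)$, and we write
$$B_M(u,r)=\{x\in\UU(M):\|x-u\|\leq r\}.$$

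We shall use the following standard facts; see \cite{CR,HOS}.\smallskip

\noindent\textbf{(F1)} \emph{Functional calculus.} If $a$ is self-adjoint or unitary, the closed subalgebra generated by $\one,a,a^*$ is a commutative C$^*$-algebra under the Jordan product \cite[\S3.4 and Theorem 4.1.3]{CR}. Hence, for $0<\rho<\pi$, the map $h\mapsto e^{ih}$ is a bijection from $\{h\in M_{sa}:\|h\|\leq\rho\}$ onto $B_M(\one,2\sin\frac{\rho}{2})$, whose inverse is the principal argument. In a JBW$^*$-algebra, the weak$^*$-closure of that subalgebra is a commutative von Neumann algebra, and Borel calculus gives $\UU(M)=e^{iM_{sa}}$.\smallskip

\noindent\textbf{(F2)} \emph{Norms.} The involution is isometric \cite[Lemma 4]{You}, and so is every Jordan $^*$-isomorphism between JB$^*$-algebras \cite{Wri}. In particular, a central projection $p$ splits $M$ as the $\ell_\infty$-sum of the $^*$-ideals $p\circ M$ and $(\one-p)\circ M$.\smallskip

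\noindent\textbf{(F3)} \emph{Isotopes.} For $v\in\UU(M)$, the operations
$$x\circ_vy=\{x,v,y\},\qquad x^{*_v}=U_v(x^*)$$
make the Banach space $M$ into a JB$^*$-algebra $M(v)$ with unit $v$. It has the same unitaries and the same triple product as $M$ \cite[Lemma 4.2.41]{CR}. Thus $*_v$ is an isometric involution of $\UU(M)$ fixing $v$. Being the composition of $*$ and $*_v$, the operator $U_v$ is a surjective linear isometry which preserves unitaries and triple products. Its inverse is $U_{v^*}$ \cite[Theorem 4.1.3]{CR}.\smallskip

\noindent\textbf{(F4)} \emph{Linear isometries.} Every surjective real linear isometry $f:M_{sa}\to N_{sa}$ has the form $f(h)=(2p-\one)\circ\Phi(h)$, where $p\in N$ is a central projection and $\Phi:M\to N$ is a Jordan $^*$-isomorphism. This is the theorem of Isidro and Rodr\'iguez-Palacios \cite[Theorem 1.4]{IR}, with $\Phi$ extended by complex linearity.

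\section{Unitaries in JB$^*$-algebras and square roots}

Throughout the rest of the paper, $M$ and $N$ are unital JB$^*$-algebras. We regard $*_v$ as the reflection of $\UU(M)$ at $v$.

\begin{definition}
Let $v\in L\subseteq\UU(M)$. We call $v$ a \emph{pivot} of $L$ if $L$ is invariant under $*_v$ and $L\subseteq B_M(v,1)$.
\end{definition}

\begin{lemma}\label{l pivot}
Let $v$ be a pivot of $L\subseteq\UU(M)$ and $w$ a pivot of $K\subseteq\UU(N)$. Then every surjective isometry $\Delta:L\to K$ maps $v$ to $w$.
\end{lemma}

\begin{proof}
If $z\in\mathbb{C}$ satisfies $|z|=1$ and $|z-1|\leq1$, then $|\bar z-z|=|z+1|\,|z-1|\geq\sqrt3\,|z-1|$. Functional calculus in $N(w)$ therefore gives
$$\|y^{*_w}-y\|\geq\sqrt3\,\|y-w\|\qquad(y\in K).$$
The formula $\Delta_1(x)=\Delta^{-1}\big(\Delta(x)^{*_w}\big)$ defines a surjective isometry of $L$ onto itself, and
$$\|\Delta_1(v)-v\|=\|\Delta(v)^{*_w}-\Delta(v)\|\geq\sqrt3\,\|\Delta(v)-w\|.$$
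Repeating the construction, now with $(L,v)$ in place of $(K,w)$, we obtain surjective isometries $\Delta_n:L\to L$ such that
$$1\geq\|\Delta_n(v)-v\|\geq3^{n/2}\,\|\Delta(v)-w\|\qquad(n\geq1).$$
Hence $\Delta(v)=w$.
\end{proof}

The next result is the key to the paper.

\begin{proposition}\label{p ball}
Let $0<r\leq\frac12$, and let $\Delta:B_M(\one,r)\to B_N(\one,r)$ be a surjective isometry with $\Delta(\one)=\one$. Then there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $\Phi:M\to N$ such that $\Delta$ is the restriction of
\begin{equation}\label{eq Psi}
\Psi(x)=p\circ\Phi(x)+(\one-p)\circ\Phi(x)^*\qquad(x\in M).
\end{equation}
The map $\Psi$ is a surjective real linear isometry, and $\Psi(e^{iM_{sa}})=e^{iN_{sa}}$.
\end{proposition}

\begin{proof}
Let $D_M$ and $D_N$ be the closed balls of radius $2\arcsin\frac r2$ about $0$ in $M_{sa}$ and $N_{sa}$. By (F1), the equation
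$$\Delta(e^{ih})=e^{if(h)}\qquad(h\in D_M)$$
defines a bijection $f:D_M\to D_N$.\smallskip

\emph{Square roots are preserved.} Fix $h\in D_M$, put $v=e^{ih/2}$ and $w=e^{if(h)/2}$, and consider
$$L=B_M(\one,r)\cap B_M(v^2,r),\qquad K=B_N(\one,r)\cap B_N(w^2,r).$$
Since $\Delta(v^2)=w^2$, we have $\Delta(L)=K$. The reflection $*_v$ interchanges $\one$ and $v^2$, so it interchanges the two balls defining $L$. It also fixes $v$, which lies in the first ball and hence in both. As $L$ has diameter at most $2r\leq1$, the point $v$ is a pivot of $L$. Likewise, $w$ is a pivot of $K$. Lemma \ref{l pivot} gives $\Delta(v)=w$, that is,
\begin{equation}\label{eq half}
f(h/2)=f(h)/2\qquad(h\in D_M).
\end{equation}

\emph{The map $f$ is linear.} By \eqref{eq half}, we can extend $f$ to $M_{sa}$ by setting $f(h)=2^nf(2^{-n}h)$ for any sufficiently large $n$. The extension fixes $0$ and maps $2^nD_M$ onto $2^nD_N$, so its range is $N_{sa}$. For $h,k\in M_{sa}$ and $t=2^{-n}$ with $n$ large,
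$$\|e^{itf(h)}-e^{itf(k)}\|=\|\Delta(e^{ith})-\Delta(e^{itk})\|=\|e^{ith}-e^{itk}\|.$$
Dividing by $t$ and letting $n\to\infty$, we get $\|f(h)-f(k)\|=\|h-k\|$. By the Mazur--Ulam theorem $f$ is real linear, and (F4) provides $p$ and $\Phi$ with $f(h)=(2p-\one)\circ\Phi(h)$.\smallskip

\emph{The extension.} The map $\Psi$ in \eqref{eq Psi} is $\Phi$ followed by the identity on $p\circ N$ and the involution on $(\one-p)\circ N$. By (F2) it is a surjective real linear isometry, and it preserves the unit and Jordan products. For $h\in M_{sa}$ we have $\Psi(ih)=if(h)$, and therefore $\Psi(e^{ih})=e^{if(h)}$. Thus $\Psi$ extends $\Delta$ and maps $e^{iM_{sa}}$ onto $e^{iN_{sa}}$.
\end{proof}

\section{Isometries between open sets of unitaries}

To glue the maps given by Proposition \ref{p ball} we need only one observation.

\begin{lemma}\label{l identity}
A bounded real linear map $T:M\to N$ which vanishes on a non-empty open subset of $\UU(M)$ is zero.
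\end{lemma}

\begin{proof}
Passing to an isotope, we may assume that the open set contains $\one$. For $h\in M_{sa}$, the function $t\mapsto T(e^{ith})$ vanishes near $0$. Its first two derivatives at $0$ give $T(ih)=T(h^2)=0$. Since $4h=(\one+h)^2-(\one-h)^2$, the map $T$ vanishes on $M_{sa}$ as well as on $iM_{sa}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t local}
Let $\Delta$ be an isometry from an open set $O\subseteq\UU(M)$ onto an open set $O'\subseteq\UU(N)$. Let $u\in O$, and let $C\subseteq O$ be a connected neighbourhood of $u$. Then $\Delta|_C$ extends uniquely to a surjective real linear isometry $\Psi:M\to N$. Writing $w=\Delta(u)$, there are a central projection $p$ of $N(w)$ and an isometric Jordan $^*$-isomorphism $\Phi:M(u)\to N(w)$ such that
$$\Psi(x)=p\circ_w\Phi(x)+(w-p)\circ_w\Phi(x)^{*_w}\qquad(x\in M).$$
\end{theorem}

\begin{proof}
Given $x\in O$, choose $0<r\leq\frac12$ with $B_M(x,r)\subseteq O$ and $B_N(\Delta(x),r)\subseteq O'$. Then $\Delta$ maps the first ball onto the second. Proposition \ref{p ball}, applied to $M(x)$ and $N(\Delta(x))$, yields a surjective real linear isometry $\Psi_x:M\to N$ which agrees with $\Delta$ on $B_M(x,r)$. By Lemma \ref{l identity}, no other bounded real linear map agrees with $\Delta$ near $x$.

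If $y\in O$ and $\|y-x\|<r$, then $\Psi_x$ agrees with $\Delta$ near $y$, so $\Psi_y=\Psi_x$. Thus $x\mapsto\Psi_x$ is locally constant, and hence constant on $C$. It follows that $\Delta(x)=\Psi_x(x)=\Psi_u(x)$ for all $x\in C$. So $\Psi=\Psi_u$ is the unique extension, and the stated formula is \eqref{eq Psi} written in the isotopes.
\end{proof}

The set $e^{iM_{sa}}$ is path connected, and it is a neighbourhood of $\one$ by (F1). Taking $O=\UU(M)$, $u=\one$ and $C=e^{iM_{sa}}$, we obtain the description of an arbitrary surjective isometry $\UU(M)\to\UU(N)$ in \cite[Corollary 3.5]{CP}. Next comes \cite[Theorem 3.4]{CP}. As usual, $P_2(e)(y)=\{e,\{e,y,e\},e\}$ denotes the Peirce 2-projection of an element $e$ with $\{e,e,e\}=e$.

\begin{corollary}\label{c CP}
Let $\Delta:\UU(M)\to\UU(N)$ be a surjective isometry satisfying at least one of these conditions:
\begin{enumerate}[$(1)$]
\item $\|\one-\Delta(\one)\|<2$;
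\item $U_\omega(\Delta(\one))=\one$ for some $\omega\in\UU(N)$.
\end{enumerate}
Then $(2)$ holds, and for any such $\omega$ we have $\Delta(e^{iM_{sa}})=U_{\omega^*}(e^{iN_{sa}})$. Moreover, there are a central projection $p\in N$ and a Jordan $^*$-isomorphism $\Phi:M\to N$ such that
\begin{equation}\label{eq CP}
\begin{aligned}
\Delta(u)&=U_{\omega^*}\big(p\circ\Phi(u)\big)+U_{\omega^*}\big((\one-p)\circ\Phi(u)^*\big)\\
&=P_2(U_{\omega^*}(p))\,U_{\omega^*}(\Phi(u))+P_2(U_{\omega^*}(\one-p))\,U_{\omega^*}(\Phi(u^*))
\end{aligned}
\end{equation}
for all $u\in e^{iM_{sa}}$. Exactly one surjective real linear isometry from $M$ onto $N$ agrees with $\Delta$ on $e^{iM_{sa}}$.
\end{corollary}

\begin{proof}
Under $(1)$ we have $\Delta(\one)=e^{ik}$ for some $k\in N_{sa}$, and $(2)$ holds with $\omega=e^{-ik/2}$. Under $(2)$, the map $U_\omega\Delta:\UU(M)\to\UU(N)$ is a unital surjective isometry. By Theorem \ref{t local} it agrees on $e^{iM_{sa}}$ with the map $\Psi$ of Proposition \ref{p ball}, which sends $e^{iM_{sa}}$ onto $e^{iN_{sa}}$. Applying $U_{\omega^*}$ gives the equality of sets and the first line of \eqref{eq CP}. The second line follows because $P_2(q)(y)=q\circ y$ for every central projection $q$, and $U_{\omega^*}$ preserves triple products. The last assertion is part of Theorem \ref{t local}.
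\end{proof}

\begin{remark}\label{r components}
By (F1) and (F3), balls of radius less than $2$ in $\UU(M)$ are connected, so the components of $\UU(M)$ are open. Theorem \ref{t local} therefore also shows that every surjective isometry between two components extends to a surjective real linear isometry, as proved in \cite{Ha14,CEHMP}. Connectedness cannot be omitted, by \cite[Corollary 8]{HM14}. Neither can the openness of the range: the isometry $z\mapsto(z,1)$ from $\UU(\mathbb{C})$ into $\UU(\mathbb{C}^2)$ is not odd.
\end{remark}

The following corollary is \cite[Corollary 3.8]{CP}, with the additional condition $(d)$.

\begin{corollary}\label{c invariants}
The algebras $M$ and $N$ are Jordan $^*$-isomorphic exactly when some surjective isometry $\UU(M)\to\UU(N)$ satisfies $(1)$ or $(2)$ of Corollary \ref{c CP}. Moreover, the following are equivalent:
\begin{enumerate}[$(a)$]
\item there is a surjective complex linear isometry $M\to N$;
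\item there is a surjective real linear isometry $M\to N$;
\item the metric spaces $\UU(M)$ and $\UU(N)$ are isometric;
\item some non-empty open subset of $\UU(M)$ is isometric to an open subset of $\UU(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A Jordan $^*$-isomorphism restricts to a unital surjective isometry between the sets of unitaries, and Corollary \ref{c CP} gives the converse.

The implications $(a)\Rightarrow(b)$ and $(c)\Rightarrow(d)$ are trivial. For $(b)\Rightarrow(c)$ we use, as in \cite{CP}, that surjective real linear isometries between JB$^*$-algebras preserve triple products (\cite[Corollary 3.2]{Dang}, \cite[Corollary 3.4]{FMP}); they therefore map unitaries onto unitaries. Under $(d)$, Theorem \ref{t local} with $C$ a small ball provides a surjective complex linear isometry $\Phi:M(u)\to N(w)$. The underlying Banach spaces are $M$ and $N$, so $(a)$ holds.
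\end{proof}

We finish with the Hatori--Moln\'ar theorem for JBW$^*$-algebras \cite[Theorem 3.9]{CP}.

\begin{theorem}\label{t JBW}
Let $M$ and $N$ be JBW$^*$-algebras. Every surjective isometry $\Delta:\UU(M)\to\UU(N)$ extends uniquely to a surjective real linear isometry from $M$ onto $N$. There are a unitary $\omega\in N$, a central projection $p\in N$ and a Jordan $^*$-isomorphism $\Phi:M\to N$ for which \eqref{eq CP} holds at every $u\in\UU(M)$.
\end{theorem}

\begin{proof}
By (F1), $\UU(M)=e^{iM_{sa}}$ and $\Delta(\one)=e^{ik}$ for some $k\in N_{sa}$. Apply Corollary \ref{c CP} with $\omega=e^{-ik/2}$.
\end{proof}

\end{document}
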